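\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CC}{\mathcal C^{\infty}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\hat p}

\title[A Short Proof of the Stable Limit]{Simple Random Walk on Long Range Percolation Clusters: A Short Proof of the Stable Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider long range percolation on $\Z^d$, $d\ge1$, in which $x$ and $y$ are joined with probability asymptotic to a multiple of $|x-y|^{-s}$, where $s\in(d,d+1)$. Crawford and Sly proved that, in almost every environment, simple random walk on the infinite cluster rescales to an isotropic $(s-d)$-stable L\'evy process. We give a short proof of their theorem that uses no heat kernel bounds, no cluster size estimates and no coupling. It rests on a variance identity for sums over edges, a telescoping sum that controls the intersections of two walks, and the formula for the current through an added edge. The scale of the limit is expressed through effective resistances to infinity.
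\end{abstract}

\maketitle

\section{Introduction}

A basic question about motion in a random medium is how much of the disorder remains visible on large scales. For simple random walk (SRW) on the infinite cluster of supercritical nearest neighbor percolation, only a diffusion constant remains. De Masi, Ferrari, Goldstein and Wick \cite{DFGW} derived the annealed invariance principle by the method of Kipnis and Varadhan \cite{KV}, and Barlow \cite{Barlow} proved Gaussian heat kernel bounds. The quenched invariance principle is due to Sidoravicius and Sznitman \cite{SS} for $d\ge4$, and to Berger and Biskup \cite{BB} and Mathieu and Piatnitski \cite{MP} for all $d\ge2$.

Our subject is long range percolation (LRP), which goes back to Schulman \cite{Schulman}. Each pair of distinct vertices $x,y\in\Z^d$ is joined by an open edge with probability $p_{x-y}=p_{y-x}\in[0,1]$, independently of the other pairs, and
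\begin{equation}\label{e:decay}
p_y\sim\beta|y|^{-s}\qquad\text{as }|y|\to\infty .
\end{equation}
Here $\beta>0$, $s>d$, and $|\cdot|$ is the Euclidean norm. The first papers on the model \cite{Schulman,NS,AN} determined when there can be an infinite cluster in dimension one.

Berger \cite{Berger} showed that the infinite cluster is transient when $s<2d$, and Berger and Biskup \cite{BB} conjectured a stable scaling limit for the walk. Crawford and Sly proved heat kernel upper bounds in \cite{CS1}, and used them in \cite{CS2} to establish the conjecture for $s\in(d,d+1)$. Their proof explores the environment with many walks at once, excludes a list of rare events, and couples the walks to stable processes through two intermediate processes. Berger and Tokushige \cite{BT} later treated $d\ge2$ and $s\in[d+1,d+2)$, building on the same coupling and the same heat kernel bounds.

We give a different proof of the main theorem of \cite{CS2}. Let $\mu$ be the law of the environment $\omega$, with expectation $\E$. Assume that there is an infinite cluster $\CC$, and let $\mu_0$ be $\mu$ conditioned on $\Omega_0=\{0\in\CC\}$. Let $P^\omega$ be the law of the SRW $(X_j)$ on $\omega$ started at $0$. Write $R=R(\omega)\in(0,\infty]$ for the effective resistance from $0$ to infinity, and $R'$ for an independent copy of $R$ under $\mu$.

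\begin{maintheorem}\label{T:main}
Let $d\ge1$, $s\in(d,d+1)$ and $\alpha=s-d$. For $\mu_0$-a.e.\ $\omega$ and every $1\le q<\infty$, the law under $P^\omega$ of
\[
W_N(t)=N^{-1/\alpha}X_{\lfloor Nt\rfloor},\qquad 0\le t\le1,
\]
converges weakly on $L^q([0,1];\R^d)$, as $N\to\infty$, to the law of an isotropic $\alpha$-stable L\'evy process $\Gamma$. The limit satisfies $Ee^{i\xi\cdot\Gamma(t)}=e^{-Kt|\xi|^\alpha}$, where
\begin{equation}\label{e:K}
K=\beta c_{d,\alpha}\,\frac{\E\big[(1+R+R')^{-1}\big]}{\E[\deg(0);\,\Omega_0]}\in(0,\infty),
\qquad c_{d,\alpha}=\int_{\R^d}\frac{1-\cos z_1}{|z|^{d+\alpha}}\dd z .
\end{equation}
\end{maintheorem}

The annealed statement follows by integrating over $\omega$. As observed in \cite{CS2}, the Skorohod topology cannot be used, because the walk sometimes crosses a very long edge and returns at once. The constant is described in \cite{CS2} through escape probabilities and a comparison of two geometric variables, and \eqref{e:K} is a closed form for it. We do not treat the range of exponents in \cite{BT}, or the separate Brownian limit proved in \cite{CS2} for $d=1$, $s>2$.

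Our proof derives an asymptotically closed equation for the characteristic function of the walk at a geometric time. No estimate from \cite{CS1,CS2,BT} is used. The facts quoted about LRP are uniqueness of the infinite cluster and its transience, and transience serves only to show that $K\ne0$.

Several ideas are borrowed. That the limit is governed by the net crossings of long edges, at a rate set by escape probabilities at their two ends, is the insight of \cite{CS2}. The passage from dyadic scales to all scales is also taken from there. Bounding quenched fluctuations along a geometric sequence by the intersections of two walks is an idea of Bolthausen and Sznitman \cite{BS}. Our variance identity is the Skorohod isometry for Bernoulli variables; see \cite{Privault}. The formula for the current through an added edge is classical in effective medium theory \cite{Kirkpatrick}, and rank-one perturbations of this kind are applied to random conductances in \cite{BSW}. What we add is the combination of these tools with Lemma \ref{l:telescope}, which makes quantitative transience estimates unnecessary.

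Section \ref{S:not} sets up notation and Section \ref{S:outline} describes the argument. Section \ref{S:apriori} states three estimates, from which Section \ref{S:comp} computes the limiting characteristic function. Sections \ref{S:limits} and \ref{S:proof} deduce Theorem \ref{T:main}. The three estimates are proved in Sections \ref{S:ergodic} and \ref{S:fluct}.

\section{Notation and Basic Objects}\label{S:not}

Let $\Omega$ be the set of locally finite configurations $\omega=(\omega_b)$, indexed by the edges $b=\{x,y\}$. It has full measure, since the mean degree is finite. We write $|b|=|x-y|$, $p_b=p_{x-y}$ and $(\tau_x\omega)_b=\omega_{b+x}$. The configurations $\omega^{+b}$ and $\omega^{-b}$ are obtained from $\omega$ by opening and closing $b$. A path \emph{meets} $b$ if it visits an endpoint of $b$.

A walk started at an isolated vertex stays there. With this convention the walk is reversible with respect to $m(x)=\max(\deg(x),1)$. Its law from $x$ is $P^\omega_x$, and $E^\omega$ denotes expectation under $P^\omega=P^\omega_0$. Let $\nu_0$ be the probability measure proportional to $m(0)\,\mu_0(\mathrm d\omega)$. It has the same null sets as $\mu_0$.

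\begin{theorem}\label{t:inputs}
Assume \eqref{e:decay} with $d<s<2d$, and assume that an infinite cluster exists. Then almost surely it is unique \cite{AKN,GKN} and transient \cite[Theorem 1.4 and Section 2]{Berger}.
\end{theorem}

Theorem 1.4 of \cite{Berger} is phrased for $d\le2$. The proof in Section 2 there is given for all $d$, and uses the decay of $p$ only through a lower bound, so the choice of norm plays no role. That paper also assumes $p_y<1$, which is no loss. Lowering the values $p_y=1$ slightly preserves an infinite cluster, by \cite{NS} if $d=1$ and by a Peierls argument in a planar sublattice if $d\ge2$, and a connected graph with a transient subgraph is transient.

\subsection{Scales and clocks}
From now on $\alpha=s-d\in(0,1)$. \emph{The letter $n$ always denotes a power of two}, and limits are taken as $n\to\infty$ unless we say otherwise. Put $L=n^{1/\alpha}$, so that $n=o(L)$. For $\xi\in\R^d$ put $\phi(x)=e^{i\xi\cdot x/L}$.

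For a positive integer $a$, a \emph{clock of rate $a$} is a variable $\zeta=\lfloor nU/a\rfloor$, where $U$ is a standard exponential variable independent of everything else. We include clocks in $P^\omega$. With $\lambda=e^{a/n}-1\sim a/n$,
\[
P(\zeta\ge j)=(1+\lambda)^{-j},\qquad P(\zeta=j)=\lambda(1+\lambda)^{-j-1},\qquad E\zeta=1/\lambda .
\]
Constants $C$ may depend on $(p_y)$, $a$ and $\xi$, but not on $n$ or $\omega$.

Fix $\ell_0$ such that $p_y\le1/2$ for $|y|>\ell_0$. An edge is \emph{long} if $|b|>\ell_0$, and \emph{short} otherwise. Set $\hp_b=p_b/(1-p_b)$ for long edges and $\hp_b=0$ for short ones, and write $\hp_y=\hp_{\{0,y\}}$, $\hp_0=0$. Since $\alpha<1$,
\begin{equation}\label{e:tail}
\sum_y\hp_y\min(1,|y|/\ell)\le C\ell^{-\alpha}\qquad(\ell\ge1).
\end{equation}
In particular the weights $w_b=\min(1,|b|/L)$ satisfy
\begin{equation}\label{e:weights}
\sum_{b\ni x}\hp_bw_b\le C/n,\qquad |\phi(y)-\phi(x)|\le Cw_{\{x,y\}} .
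\end{equation}

\subsection{The Green function}
Let
\[
G(x,y)=G_\lambda(x,y)=\frac1{m(y)}\sum_{j\ge0}(1+\lambda)^{-j-1}P^\omega_x(X_j=y).
\]
This function is symmetric by reversibility. By its definition and the strong Markov property,
\begin{gather}
P^\omega(X_\zeta=x)=\lambda m(x)G(0,x),\qquad\text{so that}\quad\sum_xG(0,x)\le1/\lambda,\label{e:law}\\
h_\lambda(x,y):=P^\omega_x(X\text{ visits $y$ by time }\zeta)=G(x,y)/G(y,y).\label{e:hit}
\end{gather}
If $\{x,y\}$ is open, then $G(0,x)$ is also the expected number of steps from $x$ to $y$ among the first $\zeta$ steps. Writing $\mathsf P$ for the transition matrix, $G(\cdot,y)$ is the unique bounded solution of $Af=\delta_y$, where
\[
Af(x)=m(x)\big((1+\lambda)f-\mathsf Pf\big)(x)=\lambda m(x)f(x)+\sum_v\omega_{xv}\big(f(x)-f(v)\big).
\]
As $\lambda\downarrow0$, $G_\lambda(x,x)$ increases to $R(x)=R(\tau_x\omega)$, which is finite exactly when the cluster of $x$ is transient. Finally, put
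\[
r(x,y)=G(x,x)+G(y,y)-2G(x,y),
\]
which is nonnegative by \eqref{e:hit}.

\section{Outline of the Proof}\label{S:outline}

The central quantity is $u_n=E^\omega\phi(X_\zeta)$. Summing the increments of $\phi$ along the loop erasure of the walk gives the identity
\[
u_n-1=\sum_{b=\{x,y\}}\omega_b\,\big(\phi(y)-\phi(x)\big)J_b ,
\]
where $J_b$ is the current that flows from $x$ to $y$ when $b$ is open. We transform the right side in three steps.

First, $J_b$ does not depend on $\omega_b$, and we replace $\omega_b$ by $\hp_b(1-\omega_b)$, which has the same mean. The variance of the error is at most $C/n$ times the expected number of vertices common to two independent walks. We need no bound on this quantity at any single scale, because its sum over dyadic scales is controlled by a telescoping series. Hence the error tends to zero almost surely.

Second, the new sum runs over closed edges, and we compute the current that each of them would carry if it were opened. For distant $x$ and $y$ the edge acts as a conductance close to $(1+R(x)+R(y))^{-1}$, that of three resistors in series.

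Third, we average this conductance over $y$ by the spatial ergodic theorem, and over $x$ by the ergodic theorem for the environment seen from the walker. The result is
\[
u_n-1=-a^{-1}K|\xi|^\alpha u_n+o(1).
\]
Thus $u_n$ converges to the characteristic function of $\Gamma(U/a)$. To obtain convergence of paths, we sample the walk at the successive rings of fast clocks.

\section{A priori Estimates}\label{S:apriori}

In this section the rate $a$ and the vector $\xi$ are fixed. The first estimate justifies the first step above and also gives tightness. It is proved in Section \ref{S:fluct}.

\begin{proposition}[Edges May Be Replaced by Their Odds]\label{p:replace}
For every $n$ and every long edge $b$, let $F_b$ be a deterministic complex function of finite paths such that
\[
|F_b(\gamma)|\le Cw_b\one\{\gamma\text{ meets }b\}.
\]
Put $H_b(\omega)=E^{\omega^{+b}}F_b(X_0,\dots,X_\zeta)$. Then, $\mu$-a.s., both series below converge absolutely and
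\[
\sum_{b\text{ long}}\omega_bH_b-\sum_{b\text{ long}}\hp_b(1-\omega_b)H_b\longrightarrow0 .
\]
\end{proposition}

\subsection{Ergodic estimates}
The next two lemmas perform the averages over $x$ and over $y$. They are proved in Section \ref{S:ergodic}.

\begin{lemma}[Averaging along the Walk]\label{l:time}
Let $f_n:\Omega\to\mathbb C$ be measurable and uniformly bounded, and suppose that $f_n\to f$ $\mu_0$-a.s. Then for $\mu_0$-a.e.\ $\omega$,
\[
E^\omega\big[\phi(X_\zeta)f_n(\tau_{X_\zeta}\omega)\big]-\nu_0(f)\,E^\omega\phi(X_\zeta)\longrightarrow0 .
\]
\end{lemma}

\begin{lemma}[Averaging over the Far Endpoint]\label{l:space}
For $\mu$-a.e.\ $\omega$,
\[
\Psi_n(\omega):=n\sum_{y\ne0}\hp_y(1-\omega_{0y})\frac{\phi(y)-1}{1+r(0,y)}
\longrightarrow-\beta c_{d,\alpha}|\xi|^\alpha\int\frac{\mu(\mathrm d\omega')}{1+R(\omega)+R(\omega')} .
\]
\end{lemma}

\section{Main Computation}\label{S:comp}

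The \emph{loop erasure} of $(X_0,\dots,X_\zeta)$ is the self-avoiding path $\gamma$ from $\gamma_0=0$ to $X_\zeta$ in which $\gamma_{j+1}$ is the vertex that follows the last visit to $\gamma_j$. Fix an orientation $(x,y)$ of each edge $b$. Let $\sigma_b=1$ if $\gamma$ steps from $x$ to $y$, let $\sigma_b=-1$ if it steps from $y$ to $x$, and let $\sigma_b=0$ otherwise. Define
\[
J_b=E^{\omega^{+b}}\sigma_b .
\]

\begin{lemma}[The Current through an Added Edge]\label{l:current}
If $b=(x,y)$ is closed in $\omega$, then
\[
\left|J_b-\frac{G(0,x)-G(0,y)}{1+r(x,y)}\right|\le\lambda\big(G(0,x)+G(0,y)\big).
\]
\end{lemma}

\begin{proof}
A superscript $+$ refers to $\omega^{+b}$. Put $g=G(\cdot,0)$ and $g^+=G^+(\cdot,0)$.

We first recall the proof of Kirchhoff's identity $J_b=g^+(x)-g^+(y)$; compare \cite[Chapter 4]{LP}. The path $(X_0,\dots,X_\zeta)$ consists of the edges of $\gamma$ and, at each $\gamma_j$, a possibly trivial loop that avoids $\gamma_0,\dots,\gamma_{j-1}$. Reversing all these loops is an involution which preserves $\gamma$ and the probability of the path. So the net number of crossings of $b$ made by the loops has mean zero. Hence $J_b$ is the expected net number of crossings made by the whole path, which is $g^+(x)-g^+(y)$.

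For $v\in\{x,y\}$ put $\eps_v=\lambda(m^+(v)-m(v))g^+(v)$, so that $0\le\eps_v\le\lambda g^+(v)$. Since $Ag=A^+g^+=\delta_0$,
\[
A(g-g^+)=(A^+-A)g^+=J_b(\delta_x-\delta_y)+\eps_x\delta_x+\eps_y\delta_y .
\]
By uniqueness of bounded solutions,
\begin{equation}\label{e:perturb}
g-g^+=J_b\big(G(\cdot,x)-G(\cdot,y)\big)+\eps_xG(\cdot,x)+\eps_yG(\cdot,y).
\end{equation}
The numbers $r_x=G(x,x)-G(x,y)$ and $r_y=G(y,y)-G(x,y)$ are nonnegative and add up to $r(x,y)$. Evaluating \eqref{e:perturb} at $x$ and at $y$ and subtracting, we get
\[
g(x)-g(y)=J_b\big(1+r(x,y)\big)+\eps_xr_x-\eps_yr_y .
\]
The error in the lemma is therefore at most $\max(\eps_x,\eps_y)$. By symmetry we may assume $J_b\ge0$. Then $g^+(y)\le g^+(x)$, and \eqref{e:perturb} at $x$ gives $g^+(x)\le g(x)$. Thus $\max(\eps_x,\eps_y)\le\lambda g(x)$.
\end{proof}

\begin{proposition}\label{p:main}
Fix $a$ and $\xi$. For $\mu_0$-a.e.\ $\omega$,
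\[
u_n:=E^\omega\phi(X_\zeta)\longrightarrow\frac a{a+K|\xi|^\alpha}.
\]
\end{proposition}

\begin{proof}
For $b=(x,y)$ let $F_b=(\phi(y)-\phi(x))\sigma_b$. Then $\phi(X_\zeta)-1=\sum_bF_b$. The short edges contribute at most $\zeta|\xi|\ell_0/L$, whose expectation is $O(n/L)=o(1)$. By \eqref{e:weights}, Proposition \ref{p:replace} applies to the long edges, with $H_b=(\phi(y)-\phi(x))J_b$. Closed edges are never crossed, so $E^\omega F_b=\omega_bH_b$. Hence, almost surely,
\[
u_n-1=\sum_{b=(x,y)}\hp_b(1-\omega_b)\big(\phi(y)-\phi(x)\big)J_b+o(1).
\]
Now substitute Lemma \ref{l:current}. By \eqref{e:weights} and \eqref{e:law}, the total error is at most
\[
C\lambda\sum_xG(0,x)\sum_{b\ni x}\hp_bw_b\le C/n .
\]
Writing the main term as a sum over ordered pairs, and using \eqref{e:law} again, we obtain
\begin{align*}
u_n-1&=\sum_xG(0,x)\sum_{y\ne x}\hp_{y-x}(1-\omega_{xy})\frac{\phi(y)-\phi(x)}{1+r(x,y)}+o(1)\\
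&=\frac1n\sum_xG(0,x)\phi(x)\Psi_n(\tau_x\omega)+o(1)
=E^\omega\big[\phi(X_\zeta)f_n(\tau_{X_\zeta}\omega)\big]+o(1),
\end{align*}
where $f_n=\Psi_n/(n\lambda\,m(0))$. The functions $f_n$ are uniformly bounded by \eqref{e:weights}. By Lemma \ref{l:space} they converge almost surely to
\[
f(\omega)=-\frac{\beta c_{d,\alpha}|\xi|^\alpha}{a\,m(0)}\int\frac{\mu(\mathrm d\omega')}{1+R(\omega)+R(\omega')} .
\]
Since $R=\infty$ off $\Omega_0$, formula \eqref{e:K} says that $\nu_0(f)=-K|\xi|^\alpha/a$. Lemma \ref{l:time} now gives $u_n-1=-a^{-1}K|\xi|^\alpha u_n+o(1)$, which proves the claim.
\end{proof}

\section{Limiting Processes}\label{S:limits}

Let $\Gamma$ be the c\`adl\`ag L\'evy process of Theorem \ref{T:main}. Nothing in this section requires $K>0$.

\subsection{The size of the walk}

\begin{lemma}\label{l:tight}
For $\mu$-a.e.\ $\omega$ and every positive integer $t$, the variables $L^{-1}\max_{j\le tn}|X_j|$ are tight under $P^\omega$.
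\end{lemma}

\begin{proof}
Take a clock of rate $1$ and a positive integer $M$. Put
\[
F_b(\gamma)=\min\big(1,|b|/(ML)\big)\one\{\gamma\text{ meets }b\}.
\]
If $\max_{j\le\zeta}|X_j|\ge ML$, then the distinct edges crossed by time $\zeta$ have total length at least $ML$. The sum of $F_b$ over these edges is then at least $1$, and the short ones contribute at most $\zeta\ell_0/L$. By Markov's inequality and Proposition \ref{p:replace}, almost surely,
\[
P^\omega\Big(\max_{j\le\zeta}|X_j|\ge ML\Big)\le\sum_{b\text{ long}}\omega_bH_b+o(1)\le\sum_{b\text{ long}}\hp_bH_b+o(1).
\]
The probability of meeting $b$ does not depend on $\omega_b$, so here $H_b=E^\omega F_b$. The walk visits at most $\zeta+1$ vertices, so \eqref{e:tail} bounds the last sum by $C(1+1/\lambda)(ML)^{-\alpha}\le CM^{-\alpha}$, with $C$ independent of $M$. Since $\zeta$ is independent of the walk and $P(\zeta\ge tn)=e^{-t}$,
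\[
\limsup_nP^\omega\Big(\max_{j\le tn}|X_j|\ge ML\Big)\le Ce^tM^{-\alpha}.\qedhere
\]
\end{proof}

\subsection{Sampling at random times}
Let $\zeta_j=\lfloor nU_j/a_j\rfloor$, $j\ge1$, be independent clocks of rates $a_j$. Put $S_j=\zeta_1+\dots+\zeta_j$ and $V_j=U_1/a_1+\dots+U_j/a_j$, with $S_0=V_0=0$. We take $\Gamma$ independent of the $U_j$.

\begin{lemma}\label{l:sample}
For $\mu_0$-a.e.\ $\omega$ and every choice of the rates, $(S_j/n,X_{S_j}/L)_{j\ge1}$ converges in law under $P^\omega$ to $(V_j,\Gamma(V_j))_{j\ge1}$, in the product topology.
\end{lemma}

\begin{proof}
Put $\Delta_j=(X_{S_j}-X_{S_{j-1}})/L$. We claim that for all $l$, all $\xi_j\in\mathbb Q^d$ and all integers $a_j\ge1$, $a_j'\ge0$, we have $\mu_0$-a.s.
\begin{equation}\label{e:joint}
E^\omega\prod_{j=1}^le^{-a_j'\zeta_j/n+i\xi_j\cdot\Delta_j}\longrightarrow\prod_{j=1}^l\frac{a_j}{a_j+a_j'+K|\xi_j|^\alpha}.
\end{equation}
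Weighting the law of $\zeta_j$ by $e^{-a_j'\zeta_j/n}$ gives the law of a clock of rate $a_j+a_j'$, multiplied by
\[
\frac{1-e^{-a_j/n}}{1-e^{-(a_j+a_j')/n}}\longrightarrow\frac{a_j}{a_j+a_j'} .
\]
So we may assume that all $a_j'$ vanish. The case $l=1$ is then Proposition \ref{p:main}. For $l>1$, the Markov property at time $\zeta_1$ writes the left side of \eqref{e:joint} as
\[
E^\omega\big[e^{i\xi_1\cdot X_{\zeta_1}/L}f_n(\tau_{X_{\zeta_1}}\omega)\big],
\]
where $f_n$ is the corresponding expectation for the data $(a_j,\xi_j)_{2\le j\le l}$. By induction $f_n$ converges almost surely to the product over $j\ge2$. Lemma \ref{l:time} and Proposition \ref{p:main} then give \eqref{e:joint}.

There are countably many choices of data, so one null set serves for all of them. The vectors $(\zeta_j/n,\Delta_j)_{j\le l}$ are tight by Lemma \ref{l:tight}. The expectations in \eqref{e:joint} determine a law on $([0,\infty)\times\R^d)^l$, and the right side is their value for the increments of $(V_j,\Gamma(V_j))$.
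\end{proof}

\subsection{Convergence along dyadic scales}

\begin{proposition}\label{p:dyadic}
For $\mu_0$-a.e.\ $\omega$ and every $1\le q<\infty$, $W_n$ converges in law to $\Gamma$ in $L^q([0,1];\R^d)$.
\end{proposition}

\begin{proof}
Fix $\omega$ as in Lemmas \ref{l:tight} and \ref{l:sample}, and give all clocks the same rate $a$. For $t\ge0$ let $S(t)$ be the first of $S_1,S_2,\dots$ that is at least $\lfloor nt\rfloor$, and put $W_n^a(t)=X_{S(t)}/L$. This step function equals $X_{S_j}/L$ on $[t_{j-1},t_j)$, where $t_0=0$ and $t_j=(S_j+1)/n$. Let $\Gamma^a$ equal $\Gamma(V_j)$ on $[V_{j-1},V_j)$. As an element of $L^q([0,1];\R^d)$, such a step function depends continuously on its times and values, provided that the times tend to infinity. Lemma \ref{l:sample} therefore shows that $W_n^a\Rightarrow\Gamma^a$ for each $a$.

By lack of memory, $S(t)-\lfloor nt\rfloor$ has the law of a clock of rate $a$. Hence, if $\zeta$ and $\zeta'$ are independent clocks of rates $1$ and $a$,
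\[
I_{n,a}:=E^\omega\int_0^\infty e^{-t}\min\big(1,|W_n^a(t)-W_n(t)|\big)\dd t
=E^\omega\min\big(1,|X_{\zeta+\zeta'}-X_\zeta|/L\big).
\]
By Lemma \ref{l:sample}, $I_{n,a}\to E\min(1,|\Gamma(U/a)|)$, and this limit tends to $0$ as $a\to\infty$.

Let $M\ge1$. If $S(1)\le2n$ and $\max_{j\le2n}|X_j|\le ML$, then $W_n$ and $W_n^a$ are both bounded by $M$ on $[0,1]$. Also $z^q\le(2M)^q\min(1,z)$ for $0\le z\le2M$. Thus for every $\eps>0$,
\[
P^\omega\big(\|W_n^a-W_n\|_q>\eps\big)\le e^{-a}+P^\omega\Big(\max_{j\le2n}|X_j|>ML\Big)+e\,(2M/\eps)^qI_{n,a}.
\]
Letting $n$, $a$ and $M$ tend to infinity in this order, we find that
\[
\lim_{a\to\infty}\limsup_nP^\omega\big(\|W_n^a-W_n\|_q>\eps\big)=0 .
\]
The same estimate, applied to $\Gamma$, shows that $\|\Gamma^a-\Gamma\|_q\to0$ in probability. Together with $W_n^a\Rightarrow\Gamma^a$, these two facts imply $W_n\Rightarrow\Gamma$ \cite[Theorem 3.2]{Bill}.
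\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Since $s<d+1\le2d$, Theorem \ref{t:inputs} gives $R<\infty$ almost surely on $\Omega_0$. Hence $0<K<\infty$.

It remains to pass from powers of two to all $N$. For $\rho\in[1/2,1]$ define $\Theta_\rho f(t)=\rho^{-1/\alpha}f(\rho t)$. These operators are uniformly bounded on $L^q([0,1];\R^d)$, and $\rho\mapsto\Theta_\rho f$ is continuous when $f$ is continuous. By density, $(\rho,f)\mapsto\Theta_\rho f$ is jointly continuous.

Fix $\omega$ as in Proposition \ref{p:dyadic}. Given $N$, let $n$ be the power of two with $n/2<N\le n$, so that $W_N=\Theta_{N/n}W_n$. Every sequence of integers $N\to\infty$ has a subsequence along which $N/n$ converges to some $\rho\in[1/2,1]$. Along it $W_N\Rightarrow\Theta_\rho\Gamma$, which has the law of $\Gamma$ by self-similarity. Therefore $W_N\Rightarrow\Gamma$. \qed

\section{Ergodic Theory}\label{S:ergodic}

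The environment seen from the walker, $\tau_{X_j}\omega$, is a Markov chain on $\Omega_0$ with transition operator $Qf(\omega)=E^\omega f(\tau_{X_1}\omega)$. By translation invariance of $\mu$, it is reversible with respect to $\nu_0$. It is also ergodic, by the usual argument \cite{DFGW,BB}. Indeed, suppose that $Q\one_B=\one_B$ $\nu_0$-a.s. Then almost surely $x\mapsto\one_B(\tau_x\omega)$ is constant across the edges of $\CC$, and so is constant on $\CC$ by uniqueness. The constant is a shift invariant function of $\omega$, and hence deterministic.

Birkhoff's theorem and bounded convergence now give, for bounded measurable $f$,
\begin{equation}\label{e:birkhoff}
\frac1l\sum_{j<l}Q^jf\longrightarrow\nu_0(f)\qquad\mu_0\text{-a.s., as }l\to\infty .
\end{equation}
Ces\`aro convergence implies Abel convergence, so also $E^\omega f(\tau_{X_\zeta}\omega)\to\nu_0(f)$ almost surely.

\begin{proof}[Proof of Lemma \ref{l:time}]
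We begin with Maker's argument \cite{Maker}. If $v_n\ge0$ are uniformly bounded and $v_n\to v$ $\mu_0$-a.s., then
\begin{equation}\label{e:maker}
\limsup_nE^\omega v_n(\tau_{X_\zeta}\omega)\le\nu_0(v)\qquad\mu_0\text{-a.s.}
\end{equation}
To see this, bound $v_n$ for $n\ge n_0$ by the fixed function $\sup_{n'\ge n_0}v_{n'}$, apply the Abel convergence above, and let $n_0\to\infty$.

Taking $v_n=|f_n-f|$ reduces the lemma to the case $f_n=f$. Subtracting a constant, we may assume $\nu_0(f)=0$. Fix $l$ and put
\[
\tilde f_n(\omega)=\frac1l\sum_{j<l}E^\omega\big[\phi(X_j)f(\tau_{X_j}\omega)\big].
\]
The laws of $\zeta$ and $\zeta+j$ differ by at most $j\lambda$ in total variation. By the Markov property at time $\zeta$, it follows that
\[
E^\omega\big[\phi(X_\zeta)f(\tau_{X_\zeta}\omega)\big]=E^\omega\big[\phi(X_\zeta)\tilde f_n(\tau_{X_\zeta}\omega)\big]+O(l\lambda).
\]
Since $\phi\to1$ pointwise, $\tilde f_n\to l^{-1}\sum_{j<l}Q^jf$. By \eqref{e:maker} with $v_n=|\tilde f_n|$, the upper limit of the modulus of the left side is at most $\nu_0\big(|l^{-1}\sum_{j<l}Q^jf|\big)$. This tends to $0$ as $l\to\infty$, by \eqref{e:birkhoff}.
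\end{proof}

We shall also use the spatial ergodic theorem in the following form. If $f$ is bounded and measurable, and $\psi$ is Riemann integrable with compact support, then
\begin{equation}\label{e:wiener}
L^{-d}\sum_y\psi(y/L)f(\tau_y\omega)\longrightarrow\E f\int\psi(z)\dd z\qquad\mu\text{-a.s.}
\end{equation}
For indicators of boxes with a corner at the origin, this is the multiparameter ergodic theorem \cite[Chapter 6]{Krengel}. The general case follows by inclusion--exclusion and approximation with step functions.

\begin{proof}[Proof of Lemma \ref{l:space}]
Let $\psi(z)=(e^{i\xi\cdot z}-1)|z|^{-d-\alpha}$. This function is integrable, with integral $-c_{d,\alpha}|\xi|^\alpha$. For rational $\eps\in(0,1)$ let $D=\{z:\eps\le|z|\le1/\eps\}$. By \eqref{e:tail}, the terms of $\Psi_n$ with $y/L\notin D$ contribute at most $C(\eps^{1-\alpha}+\eps^\alpha)$ for large $n$. For the other terms, \eqref{e:decay} gives, uniformly in $y$,
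\[
n\hp_y\big(\phi(y)-1\big)=(\beta+o(1))L^{-d}\psi(y/L).
\]

Next put $\eta_\lambda(x)=(1+G_\lambda(x,x))^{-1}-(1+R(x))^{-1}$, which decreases to $0$ as $\lambda\downarrow0$. The function $t\mapsto(1+t)^{-1}$ is convex and $1$-Lipschitz on $[0,\infty)$, so
\[
\left|\frac{1-\omega_{0y}}{1+r(0,y)}-\frac1{1+R(0)+R(y)}\right|\le\omega_{0y}+2G(0,y)+\eta_\lambda(0)+\eta_\lambda(y).
\]
The sum of the right side over $y/L\in D$ is almost surely $o(L^d)$. Indeed, the first two terms sum to at most $m(0)+2/\lambda=O(n)$, and the third tends to $0$. The fourth is eventually at most $\eta_{\lambda_0}(y)$ for any fixed rational $\lambda_0>0$. We may apply \eqref{e:wiener} to this bound, and $\E\eta_{\lambda_0}(0)\to0$ as $\lambda_0\to0$.

The terms with $y/L\in D$ therefore add up to
\[
\beta L^{-d}\sum_{y/L\in D}\frac{\psi(y/L)}{1+R(0)+R(y)}+o(1).
\]
Almost surely, \eqref{e:wiener} holds for $\psi\one_D$ and $f=(1+t+R)^{-1}$ simultaneously for all rational $t\ge0$. By uniform continuity in $t$ it then holds for all $t\ge0$, and it is trivial for $t=\infty$. Take $t=R(0)$, and then let $\eps\to0$.
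\end{proof}

\section{Bounds on Fluctuations}\label{S:fluct}

It remains to prove Proposition \ref{p:replace}. Fix $a$, and recall that $\lambda=e^{a/n}-1$. The sum $\sum_xh_\lambda(0,x)^2$ is the expected number of vertices visited by both of two independent walks in $\omega$, each run until its own clock rings.

\begin{lemma}[Intersections Are Summable over Scales]\label{l:telescope}
\[
\sum_{n=1,2,4,\dots}\frac1n\,\E\sum_xh_\lambda(0,x)^2<\infty .
\]
\end{lemma}

\begin{proof}
Let $\lambda'=e^{a/(2n)}-1\le\lambda/2$ be the parameter at the next scale. The resolvent identity reads
\[
G_{\lambda'}(0,0)-G_\lambda(0,0)=(\lambda-\lambda')\sum_xm(x)G_\lambda(x,0)G_{\lambda'}(x,0).
\]
Divide by $G_\lambda(0,0)G_{\lambda'}(0,0)$ and use \eqref{e:hit}. Since $h_{\lambda'}\ge h_\lambda$, $m\ge1$ and $\lambda\ge a/n$, we get
\[
\frac1{G_\lambda(0,0)}-\frac1{G_{\lambda'}(0,0)}\ge\frac a{2n}\sum_xh_\lambda(x,0)^2 .
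\]
The left side telescopes over $n=1,2,4,\dots$. Its sum is at most the value of $1/G_\lambda(0,0)$ at $n=1$, which is at most $e^am(0)$. Now take expectations, and note that $\E h_\lambda(x,0)^2=\E h_\lambda(0,-x)^2$ by translation invariance.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:replace}]
All sums in this proof run over long edges. Put $\bar\omega_b=\omega_b-\hp_b(1-\omega_b)$. We must show that $Z_n=\sum_b\bar\omega_bH_b\to0$ almost surely. By Lemma \ref{l:telescope} it suffices to prove that
\begin{equation}\label{e:variance}
\E|Z_n|^2\le\frac Cn\,\E\sum_xh_\lambda(0,x)^2 ,
\end{equation}
for then $\sum_n|Z_n|^2$ has finite expectation.

Let $T_b$ be the first time at which the walk meets $b$. We use repeatedly that \emph{the law of the walk up to time $T_b$ does not depend on $\omega_b$}. In particular $h(b):=P^\omega(T_b\le\zeta)$ does not depend on $\omega_b$, and so
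\[
|H_b|\le Cw_bh(b).
\]
By \eqref{e:weights}, $\sum_b\hp_bw_bh(b)\le C(1+1/\lambda)/n\le C$. Since $\omega_b$ is independent of $H_b$, both series in the proposition converge absolutely almost surely.

For a bounded function $\Phi$ on $\Omega$, put $D_b\Phi(\omega)=\Phi(\omega^{+b})-\Phi(\omega^{-b})$. Conditioning on the edges other than $b$ gives
\[
\E[\bar\omega_b\Phi]=p_b\,\E D_b\Phi,\qquad\E\bar\omega_b^2=\hp_b .
\]
As $H_b$ does not depend on $\omega_b$, two applications of the first identity give, for $b\ne b'$,
\[
\E\big[\bar\omega_b\bar\omega_{b'}H_b\overline{H_{b'}}\big]=p_bp_{b'}\,\E\big[D_{b'}H_b\,\overline{D_bH_{b'}}\big].
\]
Expanding the square for finite partial sums and using Fatou's lemma, we obtain
\begin{equation}\label{e:isometry}
\E|Z_n|^2\le\sum_b\hp_b\,\E|H_b|^2+\sum_{b\ne b'}p_bp_{b'}\,\E\big|D_{b'}H_b\,D_bH_{b'}\big| .
\end{equation}
The first sum is at most $C\sum_b\hp_bw_b\,\E h(b)^2$. We show that the second obeys the same bound.

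Let $\kappa(b,b')=P^\omega(T_b\le T_{b'}\le\zeta)$, which does not depend on $\omega_{b'}$. Let $\kappa^*(b,b')$ be the larger of its values in $\omega^{+b}$ and $\omega^{-b}$. Whatever the states of $b$ and $b'$, the probability of meeting both edges by time $\zeta$ is at most $\kappa^*(b,b')+\kappa^*(b',b)$. Only paths that meet both edges contribute to $D_{b'}H_b$: those that miss $b$ have $F_b=0$, and those that miss $b'$ have the same probability in both states of $b'$. Consequently
\[
|D_{b'}H_b|\le Cw_b\big(\kappa^*(b,b')+\kappa^*(b',b)\big).
\]
By symmetry, the second sum in \eqref{e:isometry} is at most
\begin{equation}\label{e:cross}
C\sum_bp_bw_b\,\E\sum_{b'\ne b}p_{b'}w_{b'}\,\kappa^*(b,b')^2 .
\end{equation}
In every environment $\kappa(b,b')\le h(b)$. Moreover, the walk visits at most $\zeta-T_b+1$ vertices during $[T_b,\zeta]$. So \eqref{e:weights} and lack of memory give
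\[
\sum_{b'}p_{b'}w_{b'}\,\kappa(b,b')\le\frac Cn\,E^\omega\big[\zeta-T_b+1;\,T_b\le\zeta\big]=\frac Cn\Big(1+\frac1\lambda\Big)h(b)\le Ch(b).
\]
Apply these two bounds in $\omega^{+b}$ and in $\omega^{-b}$, where $h(b)$ takes the same value. They show that the inner sum in \eqref{e:cross} is at most $Ch(b)^2$. Hence
\[
\E|Z_n|^2\le C\sum_b\hp_bw_b\,\E h(b)^2 .
\]
Finally $h(\{x,y\})^2\le2h_\lambda(0,x)^2+2h_\lambda(0,y)^2$, so one more use of \eqref{e:weights} gives \eqref{e:variance}.
\end{proof}

\end{document}
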